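# The shape and the range of the strain gap in a system of weakly and strongly interacting two-level systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the two-TLS (two-level system) model of disordered solids, the weakly interacting $\tau$-TLSs open a gap in the density of states (DOS) of the strongly interacting $S$-TLSs. Stability against pair flips predicts a gap $n_S(E)\propto E^\alpha$. We determine the gap rigorously in the true ground state of the full Hamiltonian on a fully occupied lattice, keeping all interactions and all multi-spin flips. Let $J_o$ be the $S$-$S$ interaction and $g$ the ratio of the two strain couplings. For $g\to0$ we obtain the exact shape of the gap at energies of order $gJ_o$. Its tail has the predicted exponent, but collective flips multiply the amplitude by $e^{-\gamma_E\alpha}/\Gamma(1+\alpha)$, where $\gamma_E$ is Euler's constant. The exponent equals $\alpha$ as long as $g\ln(J_o/E)\ll1$, and it vanishes when $g\ln(J_o/E)\gg1$. The power law is therefore an intermediate asymptotic: at any fixed $g$ the gap is shallower than every power of $E$.

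## I. Introduction

The thermal and acoustic properties of disordered solids below a few Kelvin are nearly universal [1], and are attributed to tunneling TLSs [2]. Schechter and Stamp [3] explained the universality with a model containing two kinds of TLSs, whose couplings to the strain differ by a factor $g\approx0.02$. The explanation requires the strongly coupled $S$-TLSs to be rare at low energies.

Churkin, Gabdank, Burin and Schechter [4] calculated this depletion. They applied the Efros-Shklovskii pair criterion [5] to an $S$-TLS surrounded by independent $\tau$-TLSs of constant DOS $n_\tau(0)$. For $E\ll gJ_o$ they found

$$n_S(E)\propto E^{\alpha},\qquad \alpha=\tfrac{8\sqrt{2\pi}}{3}\,n_\tau(0)\,gJ_o, \tag{1}$$

with an undetermined constant in the amplitude. Their Monte Carlo states, stable against single and double flips, agree reasonably with Eq. (1). The power law has since been used to discuss dephasing [6] and nonuniversal response [7]. Later numerical work on the $\tau$-TLSs also rests on pair stability [8].

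There are two reasons to question Eq. (1). First, a flipped $S$-TLS can make many neighbors flip together. Baranovskii, Shklovskii and Efros [9] argued that in the Coulomb glass this polaron effect changes the functional form of the gap (see also Ref. [10]). Second, soft excitations deplete one another and form a dipole gap [9,11], so they are neither independent nor of constant DOS. To our knowledge neither effect has been controlled in the two-TLS model.

In this paper we control both. We derive the whole gap function at $E\sim gJ_o$ and its exact low energy amplitude. We prove that the exponent $\alpha$ persists to exponentially small energies, and that it is lost when $\ln(J_o/E)$ greatly exceeds $1/g$. The physical mechanisms are those of Ref. [9], and the value of $\alpha$ is due to Ref. [4]. No independence or self-consistency is assumed.

Section II states the result and reduces it to two propositions. Section III compares it with the pair criterion, and Sec. IV discusses its consequences and limits. The propositions are proved in Apps. A–D, and the gap function is evaluated in App. E.

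## II. Analytical theory

Each site of a periodic cubic lattice of side $L$ carries one $S$ spin and one $\tau$ spin. Let $V$ be the set of all spins, with $\gamma_a=1$ for $S$ spins and $\gamma_a=g\le1$ for $\tau$ spins. The Hamiltonian is that of Ref. [4] at concentration $\rho=1$:

$$\mathcal H=-\sum_{\{a,a'\}}J_{aa'}s_as_{a'},\qquad s_a=\pm1. \tag{2}$$

The couplings are independent centered Gaussians with standard deviations

$$\sigma_{aa'}=J_o\gamma_a\gamma_{a'}v(r_{aa'}),\qquad v(r)=\frac1{r^3+\tilde a^3}\quad(r>0),\qquad v(0)=0.$$

The cutoff $\tilde a\ge0$ is fixed. The DOS $n_S(E)$ is the probability density of the energy needed to flip a given $S$ spin in the ground state.

### A. DOS of the strongly interacting TLSs

For $y\in\mathbb Z^3$ put $v_y=v(|y|)$, and define

$$\omega^2=\sum_yv_y^2,\qquad \alpha=\frac8{3\omega}.$$

This is the exponent (1), evaluated with the uncorrelated DOS $n_\tau(0)=1/(\sqrt{2\pi}\,\omega gJ_o)$. Let $j_y$ and $\xi_y$ be independent centered Gaussians with variances $v_y^2$ and $\omega^2-v_y^2$, and set

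$$X_y=|j_y-\xi_y|\,\mathbf 1\{|j_y|>|\xi_y|\},\qquad F(t)=\Pr\Big(\sum_yX_y\le t\Big). \tag{3}$$

Here $2gJ_oX_y$ is the energy released by a $\tau$ spin at $y$, in otherwise frozen surroundings, after the $S$ spin at the origin is flipped.

**Theorem.** *Consider any sequence of parameters with $E/J_o\to0$ and $L\ge(J_o/E)^2$, and fix $x>0$.*

*(a) If $E/(2gJ_o)\to t\in(0,\infty)$, then $n_S(xE)/n_S(E)\to F(xt)/F(t)$.*

*(b) If $E/(gJ_o)\to0$ and $g\ln(J_o/E)\to0$, then $n_S(xE)/n_S(E)\to x^\alpha$ and $d\ln n_S/d\ln E\to\alpha$.*

*(c) If $g\ln(J_o/E)\to\infty$, then $n_S(xE)/n_S(E)\to1$ and $d\ln n_S/d\ln E\to0$.*

*In particular, for fixed $g$ and $\delta>0$, $J_on_S(E)\ge(E/J_o)^\delta$ for all sufficiently small $E$ and all $L\ge(J_o/E)^2$.*

The derivatives may be taken from either side. There is no upper restriction on $L$, so the thermodynamic limit may be taken first.

From now on

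$$J_o=1,\qquad h=E/2,\qquad H=\ln(1/h),\qquad \zeta=gH.$$

Constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $\tilde a$ and, in case (a), on $t$.

### B. Stability against all spin flips

Replace $J_{aa'}$ by $J_{aa'}s_as_{a'}$, where $s$ is the ground state. For disjoint sets of spins write

$$J(A,A')=\sum_{a\in A,\,a'\in A'}J_{aa'},\qquad J_a(A)=J(\{a\},A),\qquad c(A)=J(A,V\setminus A).$$

We call $c(A)$ a cut. Flipping $A$ costs $2c(A)$. Sign changes preserve the Gaussian measure, so the new couplings have the Gaussian law conditioned on the convex cone

$$\mathcal K=\{J:\ c(A)\ge0\ \text{for all }A\}.$$

This cone has Gaussian probability $2^{1-|V|}$. We denote the conditioned law by $\mu$.

Let $0$ be the $S$ spin at the origin and $1$ a neighboring $S$ spin. Then $n_S$ is the density of $2h_0$, where $h_0=c(\{0\})$. Marginals of log-concave densities are log-concave [12], so $n_S$ is log-concave.

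Define the polaron shift and the relaxed cost by

$$W=\max_{A\not\ni0,1}\,[2J_0(A)-c(A)],\qquad u=h_0-W. \tag{4}$$

The maximizer $B$ is almost surely unique, and $u=c(B\cup0)$ is the least cut separating $0$ from $1$. Thus $0\le W\le h_0$. A single $\tau$ spin $y$ offers the gain

$$T_y=[2J_{0y}-c(y)]_+ .$$

In cases (a) and (b), let $\mathcal Y$ be the set of $\tau$ spins within distance $(K_\tau g/h)^{1/3}$ of the origin. Here $K_\tau=\zeta^{-\kappa}\to\infty$, and the small constant $\kappa$ is fixed in App. D. Considering $h\ge g^2$ and $h<g^2$ separately shows that $|\mathcal Y|$ exceeds every power of $H$. In case (c), let $\mathcal Y$ be empty.

Let $\mathcal E$ be the event that $T_y=0$ for all $y\in\mathcal Y$, and put

$$P_h=\mu(\,\cdot\mid h_0\le h),\qquad P_h^0=P_h(\,\cdot\mid\mathcal E).$$

**Proposition 1.** *In all three cases, $W/h\to0$ in $P^0_h$-probability.*

Given all couplings other than $J_{01}$, the field $h_0$ is a Gaussian restricted to $[W,h]$. Its density there is asymptotically constant, since the second moment of $J_{01}$ is $O(H)$ (App. A). Hence, under $P_h^0$,

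$$(h_0/h,\ u/h)\to(x,x)\ \text{ in law, with $x$ uniform on }[0,1]. \tag{5}$$

### C. Relaxation of the weakly interacting TLSs

The next statement restores the $\tau$ spins excluded by $\mathcal E$. Let $\nu$ be the law of $(g/h)\sum_{y\in\mathcal Y}X_y$, divided by its mass at zero.

**Proposition 2.** *In cases (a) and (b), let $\phi(x,z)\ge0$ be Lipschitz on $[0,1]\times(-\infty,1]$ and vanish for $z\le-1$. Then*

$$\mathbb E_h\,\phi\Big(\frac{h_0}h,\frac uh\Big)\le P_h(\mathcal E)\ \mathbb E_h^0\!\int\phi\Big(\frac{h_0}h,\frac uh-z\Big)\nu(dz)+o(1). \tag{6}$$

*If $\phi$ vanishes for $z\le0$, equality holds up to $o(1)$.*

*Proof of the Theorem.* Put $F_*(x)=F(xt)/F(t)$, $x^\alpha$ or $1$ in cases (a), (b) or (c), respectively. We claim that under $P_h$ the variable $h_0/h$ has a limit law with density proportional to $F_*$ on $[0,1]$. In case (c) this is Eq. (5).

In cases (a) and (b), App. E shows that $\nu[0,x]/\nu[0,1]\to F_*(x)$. By Eq. (5), the right side of Eq. (6) equals

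$$\beta\Big[\int_0^1dx\int\phi(x,x-z)\,dF_*(z)+o(1)\Big]+o(1),\qquad \beta=P_h(\mathcal E)\,\nu[0,1].$$

The choice $\phi=z_+$ shows that $\beta$ is bounded. A function equal to one for $|z|\le\delta$ and to zero for $|z|\ge2\delta$ then gives $P_h(u\le\delta h)\lesssim\delta+o(1)$. Every limit law of $(h_0/h,u/h)$ therefore lives on $u>0$, where the equality in Eq. (6) identifies it. Integrating over $z<x$ proves the claim.

If log-concave densities converge in law to a density, they converge locally uniformly inside its support [13]. Their logarithms are concave, so the logarithmic derivatives converge wherever the limit is differentiable. Applying this with $h$ replaced by a large fixed multiple of $h$ proves (a)–(c).

For fixed $g$, part (c) bounds the local exponent by $\delta/2$ below a sufficiently small $E_1$. The claim and Eq. (A6) bound $n_S(E_1)$ from below uniformly in $L$. Integration gives the last assertion. ∎

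## III. Comparison with the pair criterion

### A. Amplitude of the power law

Ref. [3] measures the gap by $n_S(E)/n_S(\bar E)$, with $\bar E$ several times $gJ_o$. By part (a), this ratio tends to $F(E/2gJ_o)$ when $g\to0$ and then $\bar E/gJ_o\to\infty$.

The pair criterion bounds each $X_y$ separately. It therefore gives $F_{\rm pair}(t)=\Pr(\max_yX_y\le t)$ in place of $F$. We show in App. E that as $t\to0$,

$$F_{\rm pair}(t)\simeq A_0t^\alpha,\qquad F(t)\simeq\frac{e^{-\gamma_E\alpha}}{\Gamma(1+\alpha)}A_0t^\alpha, \tag{7}$$

with $A_0$ given by Eq. (E2). The extra factor is the one familiar from generalized Dickman distributions [14].

The lattice sums tabulated in Ref. [4], rescaled to $\rho=1$, give $\alpha\approx0.92$ for $\tilde a=0$ and $\alpha\approx3.74$ for $\tilde a=2$. The factor is then about $0.6$ and $0.007$, respectively.

### B. Dependence on the short distance cutoff

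For $\tilde a\gg1$ we have $\omega^2\simeq4\pi/(3\tilde a^3)$ and $\max_y v_y\ll\omega$. Equation (3) gives

$$\mathbb EX_y\simeq\sqrt{2/\pi}\,v_y^2/\omega,\qquad \mathbb EX_y^2\le{\rm const}\cdot v_y^3/\omega .$$

By Chebyshev's inequality, $\sum_yX_y/\omega\to\sqrt{2/\pi}$, whereas $\max_yX_y/\omega\to0$. The gap thus develops a sharp edge at $E=2\sqrt{2/\pi}\,\omega gJ_o$, the mean of the uncorrelated $\tau$ excitation energy. The pair criterion captures a vanishing fraction of this width.

## IV. Discussion

The two objections to Eq. (1) have different outcomes. Collective flips preserve the exponent and deepen the gap. In the power law region, the energy at which $n_S$ falls to a given fraction of its plateau is larger than the pair estimate by the factor $e^{\gamma_E}\Gamma(1+\alpha)^{1/\alpha}$. Such a condition defines the universality temperature in Ref. [3].

The mutual depletion of soft excitations ends the power law, but only on the scale $\ln(J_o/E)\sim1/g$. Inserting the dipole gap of Ref. [11] into Eq. (1) suggests a local exponent $\alpha/[1+\alpha g\ln(J_o/E)]$. The Theorem proves the two limits of this expression. It does not prove the interpolation, or identify the slowly varying function in case (c).

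Our results are asymptotic, and we give no error bound at a specified $g$. They concern the true ground state, whereas a simulated or a real glass may remain metastable. We have also not treated random dilution, for which the local geometry would enter the average in Eq. (3).

## Appendix A: Bounds on single couplings

Throughout the appendices $P$ is $P_h$ or $P_h^0$, and $\|\cdot\|$ is the $L^2(P)$ norm. We write $r_a$ for the distance of $a$ from the origin. Both measures are Gaussians restricted to convex sets, so their covariance matrices are bounded by the unrestricted one [15].

### 1. Links and windows

The *anchor* of a $\tau$ spin is the $S$ spin one step along the first axis, or one step back if that would be spin $0$. The *links* are the couplings of $\tau$ spins to their anchors, and the nearest neighbor $S$-$S$ couplings not involving $0$. Links connect all spins except $0$, and each spin has at most eight. Let $\partial A$ be the set of links with exactly one end in $A$.

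A coupling not involving $0$ is constrained only by lower bounds on cuts separating its ends. Given all other couplings, it is therefore a Gaussian restricted to a half-line. For a link $b$ call this half-line $[t_b,\infty)$. The threshold $t_b$ corresponds to the critical value of Newman and Stein [16]. It satisfies

$$J_b-t_b\le c(A)\quad\text{whenever } b\in\partial A. \tag{A1}$$

The conditional density of $J_b$ is at most $(1+t_b^+/\sigma_b)/\sigma_b$. Let $k_b$ be the norm of this quantity, so that $\sigma_bk_b\le1+\|J_b\|/\sigma_b$. If neither $Z\ge0$ nor an interval $I$ of length $\eta$ depends on $J_b$, then

$$\mathbb E[Z\,\mathbf 1\{J_b\in I\}]\le\eta\,k_b\|Z\|. \tag{A2}$$

We call such an interval a *window*. We use Eq. (A2) in the manner of the isolation lemma [17].

Let $d_{aa'}$ be the least sum of $k_b$ along a path of links from $a$ to $a'$. For $a,a'\ne0$,

$$0\le\mathbb EJ_{aa'}\le\sigma_{aa'}^2d_{aa'}. \tag{A3}$$

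Indeed, the conditional mean is $\sigma_{aa'}^2$ times the density at the threshold. If $J_{aa'}$ is within $\eta$ of its threshold, a cut separating $a$ from $a'$ is within $\eta$ of its lower bound. Some link on the path is then within $\eta$ of its own threshold. Now use Eq. (A2) and Fatou's lemma as $\eta\to0$.

If $\eta_b\ge0$ do not depend on any link, then

$$P\Big(c(A)<\sum_{b\in\partial A}\eta_b\ \text{for some }A\Big)\le\sum_bk_b\|\eta_b\|. \tag{A4}$$

To see this, lower the links by $\eta_b$ in a fixed order. Leaving $\mathcal K$ at step $b$ confines $J_b$ to a window of length $\eta_b$.

### 2. Transferring distant couplings to links

Let $e\neq0$ be an $S$ spin. Let $Z_a$ be random variables indexed by the spins $a\ne0$ within distance $2/h$ of $e$, and put $\rho_a=\beta_0\gamma_a(1+r_{ae})^{-3}$. Suppose their covariance is at most ${\rm diag}(\rho_a^2)$ and $|\mathbb EZ_a|\le\rho_a(1+r_{ae})^{-2}$. Then there are linear combinations $f_b$ of the $Z_a$ with $a\neq e$, vanishing beyond distance $C/h$, such that for all $A\not\ni e$,

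$$\Big|\sum_{a\in A}Z_a\Big|\le\sum_{b\in\partial A}|f_b|,\qquad \|f_b\|\lesssim\frac{\beta_0\sigma_b}{(1+r_{be})^{3}}. \tag{A5}$$

This reflects the low cost of transporting white noise in three dimensions, known from random matching [18].

To prove it, send a unit flow $\theta^a$ along links from $a$ to $e$. Let it follow a broken line through a uniformly random point of the ball of radius $2(1+r_{ae})$ about $e$, stepping around the origin, and average over that point. The flow vanishes unless $r_{be}\lesssim1+r_{ae}$. A solid angle count gives, on $S$-$S$ links,

$$|\theta_b^a|\lesssim(1+r_{ba})^{-2}+(1+r_{be})^{-2}.$$

The link of a $\tau$ spin carries only the flow of that spin. Put $f=\sum_aZ_a\theta^a$. Its flux out of $A$ is $\sum_{a\in A}Z_a$. The norm bound follows by summing variances and means, since $\sum_a(1+r_{ba})^{-4}$ converges.

### 3. Probability of the conditioning event

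We claim that

$$\mu(h_0\le h,\ \mathcal E)\ge e^{-CH}. \tag{A6}$$

Consider an auxiliary model in which spin $0$ keeps only its couplings beyond distance $1/h$, together with a coupling to spin $1$ of standard deviation $h^{3/2}$. Let $\tilde J\in\mathcal K$ be its couplings in the ground state gauge. Count $(0,1)$ as a link. With no further conditioning $k_b\le2/\sigma_b$, and the proof of Eq. (A3) gives

$$\mathbb E\tilde h_0\lesssim h^{3/2}+\sum_{r_a>1/h}\sigma_{0a}^2\,(h^{-3/2}+r_a/\gamma_a)\lesssim h^{3/2}.$$

Add independent Gaussians $Z_a$ to the couplings $\tilde J_{0a}$ with $r_a\le1/h$, restoring their true variances. Also add $|f_b|$ to each original link, with $f$ from Eq. (A5) and $e=1$.

Suppose $\tilde h_0\le h/2$ and $0\le\sum_aZ_a\le h/2$. By Eq. (A5), neither $c(A)$ nor $c(A\cup0)$ decreases for $A\not\ni0,1$, so the result lies in $\mathcal K$. It has $h_0\le h$. It also lies in $\mathcal E$, because $c(y)\ge Z_y+|Z_y|\ge2J_{0y}$.

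Both cones have the same Gaussian probability. The shift of the links multiplies the Gaussian density by $e^{-D}$, where

$$D=\sum_b\big(|f_b|\tilde J_b+f_b^2/2\big)/\sigma_b^2,\qquad \mathbb E|D|\lesssim H.$$

With probability at least $1/2$ we have $\tilde h_0\le h/2$, $D\le CH$ and $|\sum_{a\ne1}Z_a|\le C$. These events do not involve $Z_1$, which then falls in the required interval with probability at least $h/C$. This proves Eq. (A6).

### 4. Exceptional links

Under $\mu$ the magnitudes $|J_{aa'}|$ keep their original independent laws. Jensen's inequality applied to $\exp\sum J^2/4\sigma^2$, together with Eq. (A6), gives

$$\sum\|J\|^2/\sigma^2\le2n+CH$$

for any $n$ couplings. In particular $\|J_{aa'}\|\lesssim\sigma_{aa'}\sqrt H$.

Call a link *exceptional* if $\|J_b\|^2>3\sigma_b^2$. There are $O(H)$ exceptional links, and the sum of $\sigma_bk_b$ over them is $O(H)$. All other links have $\sigma_bk_b\le3$.

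Put $\Lambda_i=H$ for the $O(H^4)$ spins within distance $H$ of an exceptional link, and $\Lambda_i=1$ otherwise. Following a nearly straight path gives

$$d_{ia}\lesssim\Lambda_i\frac{1+r_{ia}}{\gamma_i\gamma_a},\qquad d_{1a}\lesssim r_a+H\ \text{ for $S$ spins }a. \tag{A7}$$

## Appendix B: Contribution of distant spins

**Lemma 1.** *Let $i\ne0$, let $U$ be a set of spins excluding $0$ and $i$, and let $|\lambda|\ge2$. Let $G$ be the maximum of $\lambda J_i(A\cap U)-c(A)$ over a fixed family of sets $A\not\ni i$ that includes the empty set. Then*

$$\mathbb EG\lesssim\lambda^2\Lambda_i\gamma_i\sum_{a\in U}\gamma_a(1+r_{ia})^{-5}.$$

*Proof.* If $A^*$ is the maximizer, then $0\le G\le\lambda\sum_{a\in U}J_{ia}\mathbf 1\{a\in A^*\}$. Vary $J_{ia}$ alone. The condition $a\in A^*$ defines an interval. Each finite end of it is either the threshold or a tie with a set not containing $a$. Gaussian integration bounds the conditional mean of this term by $|\lambda|\sigma_{ia}^2$ times the conditional density at the ends.

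The threshold was treated in the proof of Eq. (A3). Within $\eta$ of a tie, some link $b$ on the path from $i$ to $a$ lies on the boundary of exactly one of the two competing sets. The maxima over $\{b\in\partial A\}$ and $\{b\notin\partial A\}$ then differ by at most $|\lambda-1|\eta$. Their difference is affine in $J_b$, with slope at least one in modulus. So $J_b$ lies in a window of length $2|\lambda-1|\eta$.

The mean density at the ends is therefore $O(|\lambda|d_{ia})$. Equation (A7) finishes the proof. ∎

**Lemma 2.** *Let $Y\not\ni0,1$ be a random set with $P(b\in\partial Y)\le\eta k_b$ for every link. Let $N$ count its spins with $\gamma_a\ge\gamma$ and $r_a\le2r$, where $\gamma\in\{1,g\}$ and $r^3\ge H$. Then for $M\ge1$,*

$$\mathbb E\min(M,N)\lesssim\eta\,[M^{1/3}r^3/\gamma+M(r+H)].$$

*Proof.* Take a cube of side $O(r)$ containing these spins, or the whole lattice if that is smaller. Let $n$ count the $S$-$S$ links of $\partial Y$ in it, so that $\mathbb En\lesssim\eta r^3$.

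If $Y$ contains at most half of the $S$ spins of the cube, it contains $O(n^{3/2})$ of them, by the isoperimetric inequality for a grid [19]. The missing edges at the origin change only the constant, since each has a short detour to spin $1$. Also $\min(M,n^{3/2})\le M^{1/3}n$.

The probability that $Y$ contains more than half is at most $2\eta\max_a d_{1a}\lesssim\eta(r+H)$. Finally, a $\tau$ spin of $Y$ has either its link in $\partial Y$ or its anchor in $Y$, and the mean number of such links is $O(\eta r^3/g)$. ∎

**Lemma 3.** *Fix $K\ge1$. Let $U$ be disjoint from $\mathcal Y$ and consist of spins with $r_a^3\ge\max(K\gamma_a/h,H)$. Then $G=\max_{A\subset U}[2J_0(A)-c(A)]$ satisfies*

$$\mathbb EG/h\lesssim K^{-1/9}+o(1).$$

*Proof.* We have $0\le G\le W\le h$. If $A^*$ is the maximizer, the event $b\in\partial A^*$ therefore confines $J_b$ to a window of length $h$.

Divide each species in $U$ into dyadic shells $r\le r_a<2r$, with $r^3\ge\max(K\gamma/h,H)$. For each shell set

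$$q=hr^3/\gamma\ge K,\qquad M=\min(q^{5/3},Cr^3),$$

where $Cr^3$ exceeds the size of the shell. Let $\mathcal G$ be the event that $A^*$ has fewer than $M$ spins in every shell. Only shells with $q^{5/3}\le Cr^3$ can violate it, and these have $r\lesssim h^{-5/6}$. Lemma 2 gives

$$P(\mathcal G^c)\lesssim\sum_{r\lesssim h^{-5/6}}[q^{-1/9}+h(r+H)]\lesssim K^{-1/9}+o(1).$$

On $\mathcal G$ use $G\le2\sum_aJ_{0a}\mathbf 1\{a\in A^*\}$. Vary $z=J_{0a}$, holding $J_{0a}+J_{01}$ and all other couplings fixed. This preserves $h_0$ and $\mathcal E$. The condition $a\in A^*$ defines an interval $I=[z_-,z_+]$, on which $A^*$ is constant. The conditional density $p$ obeys

$$\int_I\Big(\frac z{\sigma_{0a}^2}-\frac{J_{01}}{\sigma_{01}^2}\Big)p\,dz=p(z_-)-p(z_+)\le p(z_-). \tag{B1}$$

At $z_-$, either a cut separating $a$ from $1$ vanishes, or $A^*$ ties with a set not containing $a$.

Call a link *critical* if $J_b\le t_b+\eta$, or if the maxima over $\{b\in\partial A\}$ and $\{b\notin\partial A\}$ differ by at most $\eta$. This has probability at most $3\eta k_b$. Let $Y$ consist of the spins other than $0$ that are not joined to $1$ by noncritical links.

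If $z\in I$ is within $\eta$ of $z_-$, then $a\in A^*\cap Y$. On $\mathcal G$, a shell contains at most $\min(M,N)$ such spins, with $N$ as in Lemma 2. Divide by $\eta$ and apply that lemma and Fatou's lemma. The $J_{01}$ term in Eq. (B1) adds only $O(M\sqrt H)$. Since $\sigma_{0a}\le h/q$,

$$\mathbb E[G\mathbf 1_{\mathcal G}]\lesssim\sum_{\rm shells}(h/q)^2\,[M^{1/3}q/h+M(r+H)].$$

The first term is at most $hq^{-4/9}$. The second is $O(h^{7/6}q^{-1/3})$ for $r\le h^{-5/6}$, and $O(r^{-2})$ for larger $r$. The sum is $O(hK^{-4/9})+o(h)$. Adding $hP(\mathcal G^c)$ completes the proof. ∎

## Appendix C: Contribution of nearby clusters

This appendix adapts the dipole gap mechanism [9] to clusters of spins. We distinguish two situations, in each of which certain spins are *tracked*:

- (I) $g\to0$. The $S$ spins other than $0$ are tracked, and $\gamma=1$.
- (II) $gH\to\infty$. All spins other than $0$ are tracked, and $\gamma=g$.

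A link is tracked if both its ends are. Tracked links have $\sigma_b\gtrsim\gamma$.

**Lemma 4.** *For fixed $K$, the probability that $B$ contains a tracked spin within distance $\ell=(K\gamma/h)^{1/3}$ of the origin tends to zero.*

We first show that few links can release a small cluster at low cost. We then show that a nearby part of $B$ would supply such a link.

### 1. Loose links are rare

Fix an integer $m$ and a large constant $n_0$, and put

$$R=2^{n_0\lceil1/\gamma\rceil},\qquad \delta=R^{-21}.$$

In both situations $R=h^{-o(1)}$ and $\gamma\ge1/R$. Take a cube about the origin whose side is a multiple of $R^6$ between $3\ell$ and $4\ell$. Let $\Omega$ be its volume, and divide it into *blocks* of side $R^2$.

A *cluster* is a nonempty set of at most $m$ tracked spins in one block. For a tracked link $b$ inside a block, let $A_b$ minimize $c$ among the clusters with $b\in\partial A$. Call $b$ *loose* if

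$$t_b\ge-m\sigma_b,\qquad c(A_b)\le J_b-t_b+\delta .$$

Neither $A_b$ nor looseness depends on $J_b$. Put $\vartheta_b=(\gamma/\sigma_b)\mathbf 1\{b\text{ loose}\}$ and $\vartheta=\sum_b\vartheta_b/\Omega$. We claim that, with $C_m$ depending also on $m$,

$$\mathbb E\vartheta^2\le C_m/n_0+o(1). \tag{C1}$$

For each dyadic $r\in[R^5,R^6]$, partition the cube into cells of side $r$. Define

$$\chi_{bb'}=\frac{\gamma^2}{C}\sum_r r^{-3}\,\mathbf 1\{b,b'\text{ lie in one cell of side }r\}.$$

For suitable $C$, this is at most the standard deviation of every coupling between tracked spins of the two blocks, when the blocks are distinct. When nonzero it is at least $2\delta$. The Cauchy-Schwarz inequality at each scale gives

$${\sum}'\chi_{bb'}\vartheta_b\vartheta_{b'}\ge C^{-1}\gamma^2\Omega\,\vartheta^2\ln R-C\gamma^2\Omega, \tag{C2}$$

where the prime restricts the sum to pairs in different blocks.

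*Many pairs attract.* With probability $1-o(1)$,

$${\sum}'\chi_{bb'}\vartheta_b\vartheta_{b'}\mathbf 1\{J(A_b,A_{b'})\ge\chi_{bb'}\}\ge0.15{\sum}'\chi_{bb'}\vartheta_b\vartheta_{b'}-\gamma^2\Omega. \tag{C3}$$

To prove this, fix the spin signs in the cube, the loose set and its clusters. There are at most $e^{Cm\Omega\ln R}$ choices. For each choice, under the original Gaussian law, every indicator has mean above $0.15$, and distinct pairs of blocks contribute independently.

One pair of blocks contributes $O(\chi R^{12})$, and the squares of these bounds sum to $O(\gamma^4\Omega R^{-3})$. By Hoeffding's inequality, Eq. (C3) fails with probability at most $e^{-\Omega R^3/C}$. This outweighs both the number of choices and the factor $e^{CH}$ from Eq. (A6).

*Few loose pairs can attract.* Say that a block, other than the block of $b$, *binds* to $b$ if it contains a cluster $A$ with

$$c(A)-2J(A_b,A)<-\delta.$$

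No block binds to a loose link, since $A_b\cup A$ would violate Eq. (A1).

For $b'$ in another block $Q'$, with $\chi=\chi_{bb'}>0$, let $\mathcal G_{bb'}$ be the event that:

1. no block other than $Q'$ binds to $b$;
2. $b'$ is loose and $J(A_b,A_{b'})\ge\chi$;
3. every cluster $A\subset Q'$ with $b'\notin\partial A$ has $c(A)>\chi$.

This event does not depend on $J_{b'}$. On it, $J_{b'}\le t_{b'}+\chi/2$ has conditional probability at least $\chi/(C_m\sigma_{b'})$, because $t_{b'}\ge-m\sigma_{b'}$.

If that inequality also holds, then $c(A_{b'})\le\chi$. So $Q'$ is the unique block binding to $b$, and $A_{b'}$ is its cheapest cluster. For given $b$ and given couplings, this leaves at most $8m$ choices of $b'$. Hence

$$\sum_{b'}\frac{\chi_{bb'}}{\sigma_{b'}}P(\mathcal G_{bb'})\le C_m. \tag{C4}$$

By Eqs. (A1) and (A2), condition 3 fails with probability $O(\chi R^6/\gamma)=O(R^{-9})$. The only exceptions are the $O(H)$ blocks touched by exceptional links, a vanishing fraction of all blocks.

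Multiply Eq. (C4) by $\gamma^2/\sigma_b$ and sum over $b$. The mean of the left side of Eq. (C3) is then at most $C_m\gamma\Omega+o(\gamma^2\Omega\ln R)$. Since $\gamma\ln R\gtrsim n_0$, Eqs. (C2) and (C3) give Eq. (C1).

### 2. Proof of Lemma 4

If $b\in\partial B$, then $J_b-t_b\le u\le h$. Lemma 2 therefore applies to $B$ with $\eta=h$. Outside an event of probability $O(Km^{-2/3})+o(1)$, the set $B$ has at most $m$ tracked spins within distance $4\ell$.

If one of them lies within distance $\ell$, a nearly straight path from it to spin $1$ contains a tracked link $b\in\partial B$. Consider the $m$ values of $R$ obtained by replacing $n_0$ with $21^jn_0$, $0\le j<m$. For at least one of them, no tracked spin of $B$ lies at a distance in $(R,R^{21}]$ from $b$. We bound the probability for each such $R$.

Discard the links within $2R$ of a block face, within $2R$ of a spin with $\Lambda_i>1$, or within $\ell^{1/2}$ of the origin. They form a fraction $O(1/R)+o(1)$ of all links. By Eq. (A2), they contribute $O(K/R)+o(1)$. Links with $t_b<-m\sigma_b$ contribute $O(Ke^{-(m-1)^2/2})$, since their windows lie in the Gaussian tail.

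For a remaining link, the tracked spins of $B$ within distance $R$ form a cluster $A$ with $b\in\partial A$. Put $A'=(B\cup0)\setminus A$. Then

$$c(A)=u+2J(A,A')-c(A')\le h+Z_b,\qquad Z_b=\sum_i\,(G_i+2|J_{0i}|).$$

The sum runs over all tracked spins within distance $R$ of $b$. The quantity $G_i$ is the maximum in Lemma 1, taken with $\lambda=2m$ over subsets of $U\cup0$. Here $U$ consists of the spins other than $0$ that are untracked or farther than $R^{21}$ from $b$. The inequality follows by summing $2J_i(A'\setminus0)\le[G_i+c(A')]/m$ over $i\in A$.

The variable $Z_b$ does not depend on $J_b$. Lemma 1 gives $\mathbb EG_i\lesssim m^2R^{-42}$, with an additional $O(m^2g)$ in situation (I), where $R$ is fixed and $g\to0$. The terms $|J_{0i}|$ have mean $O(\sqrt H\,\ell^{-3/2})$. Eventually, therefore,

$$P(h+Z_b>\delta)\lesssim m^2R^{-18}.$$

If $h+Z_b\le\delta$, then $c(A_b)\le c(A)\le\delta$, and $b$ is loose.

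Apply Eq. (A2) to both alternatives and sum over $b$, using $h\Omega/\gamma\lesssim K$ and the Cauchy-Schwarz inequality. The total is at most

$$CK\,[mR^{-9}+(\mathbb E\vartheta^2)^{1/4}]+o(1).$$

Sum over the $m$ scales and use Eq. (C1). Take first the limit in the lemma, then $n_0\to\infty$, then $m\to\infty$. All contributions vanish. ∎

## Appendix D: Contribution of a single $\tau$-TLS

### 1. Resampling its couplings

Consider cases (a) and (b), in which $h\lesssim g$, and put $\epsilon=\zeta^{1/3}$. Fix $y\in\mathcal Y$ with anchor $e$.

Construct $J'$ from $J$ as follows. Redraw the couplings of $y$ to all $S$ spins within distance $1/h$, from their unrestricted Gaussian laws. Then adjust $J_{01}$ so that $h_0$ is unchanged. Primes denote quantities evaluated at $J'$. The gains $T_{y'}$ with $y'\ne y$ are unchanged.

Every cut has the form $c(A)$ or $c(A\cup y)$ with $y,e\notin A$. Split $J_y(A\setminus0)$ into $J^S(A)+J^\tau(A)+J^{\rm far}(A)$. The first two terms come from the $S$ and $\tau$ spins within distance $1/h$ of $y$. Call $(J,J')$ *good* if, for all such $A$,

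$$|J^S(A)|+|J'^S(A)|+|J^\tau(A)|+(|J_{0y}|+|J'_{0y}|+h)\mathbf 1\{1\in A\}\le\epsilon\,c(A), \tag{D1}$$

$$|J^{\rm far}(A)|\le\epsilon\,[c(A)+h]. \tag{D2}$$

Goodness depends on neither the old nor the new value of the link $(y,e)$.

By Eqs. (A3) and (A7), Eq. (A5) applies to the first three terms of Eq. (D1) with $\beta_0=C\Lambda_yg$. Assign the last term to every link of a path from $e$ to $1$. Since $hr_y\lesssim K_\tau g$, Eq. (A4) shows that Eq. (D1) fails with probability $O(\Lambda_yK_\tau\zeta/\epsilon)$. Lemma 1 with $\lambda=\pm1/\epsilon$ shows that Eq. (D2) fails with probability $O(\Lambda_ygh/\epsilon^2)$. Thus

$$P(\text{not good})\lesssim\Lambda_yK_\tau\zeta^{2/3}. \tag{D3}$$

For a good pair, the following relations hold both as written and with the primes removed:

$$\begin{aligned}c'(A)&=[1+O(\epsilon)]\,c(A),\\ c'(A\cup y)&=[1+O(\epsilon)]\,c(A)+c'(y)-2J'_{0y}\mathbf 1\{0\in A,\,1\notin A\}+O(\epsilon h).\end{aligned} \tag{D4}$$

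Moreover $c(A)\ge h/\epsilon$ if $1\in A$. Let $u_0\le h_0$ be the least $c(A)$ with $0\in A$ and $1,y,e\notin A$. Equation (D4) has two consequences:

- (i) $u=u_0-T_y+O(\epsilon h)$. If $J'\in\mathcal K$, then also $u'=u_0-T_y'+O(\epsilon h)$.
- (ii) $J'\in\mathcal K$ whenever $c'(y)\ge C\epsilon h$ and $2J'_{0y}-c'(y)\le u_0-C\epsilon h$.

Given $J$, the variables $J'_{0y}/g$ and $[c'(y)-J'_{0y}]/g$ are independent Gaussians. The first has the law of $j_y$. The second has the variance of $\xi_y$ up to $O(h^3)$. Its mean $\Delta_y$ comes from the couplings that were not redrawn. The covariance bound and Eq. (A3) give $\|\Delta_y\|\lesssim\Lambda_yg$. Replacing this variable by $\xi_y$ changes its density by $O(|\Delta_y|+h^3)$, both uniformly and in $L^1$.

All errors below are bounded by a constant times

$$\epsilon_y=(h/g)\,\Lambda_y^2K_\tau\zeta^{1/3},\qquad \sum_{y\in\mathcal Y}\epsilon_y\lesssim K_\tau^2\zeta^{1/3}. \tag{D5}$$

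The bound on the sum uses $|\mathcal Y|\ge H^6$.

### 2. Proof of Proposition 1

Fix $K$. In case (c), Lemma 4 shows that with probability $1-o(1)$, the set $B$ contains no spin with $r_a^3<K\gamma_a/h$. On subsequences with $g\to0$ use both (I) and (II). On subsequences with $g$ bounded below use (II) with a larger $K$.

In cases (a) and (b), situation (I) excludes the $S$ spins with $r_a^3<K/h$. These include all anchors of $\mathcal Y$. Suppose $y\in B\cap\mathcal Y$ and $e\notin B$, and put $A=(B\cup0)\setminus y$. Then $c(A\cup y)=u\le c(A)$, and $T_y=0$ under $P_h^0$.

For a good pair, Eq. (D4) gives first $c(A)\le2h$ and then

$$0\le c(y)-2J_{0y}\lesssim\epsilon h.$$

This is a window of length $O(\epsilon h)$ for the link of $y$. For a pair that is not good, the link still lies in a window of length $h$, because it belongs to $\partial B$. Equations (A2) and (D3) bound the total probability by $C\sum_y\epsilon_y=o(1)$.

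In every case, then, with probability $1-o(1)$ the set $B$ lies in a fixed set $U$ of the kind in Lemma 3. On that event $W=G$. Letting $K\to\infty$ proves the proposition. ∎

### 3. Proof of Proposition 2

We compare configurations with $T_y>0$ and $T_y=0$, in the manner of the insertion identity for Gibbs point processes [20]. Let $J$ have law $P_h$, let $p_{01}$ be the unrestricted density of $J_{01}$, and define the Metropolis weight

$$\mathsf m=\mathbf 1\{J'\in\mathcal K\}\min[1,\ p_{01}(J'_{01})/p_{01}(J_{01})].$$

The joint law of $(J,J')$, weighted by $\mathsf m$, is symmetric under exchange. Let $\Xi$ be an indicator depending only on the other gains $T_{y'}$. With $\phi=\phi(h_0/h,u/h)$ and $\phi'=\phi(h_0/h,u'/h)$, symmetry gives

$$\mathbb E[\mathsf m\,\Xi\,\phi\,\mathbf 1\{T_y>0=T_y'\}]=\mathbb E[\mathsf m\,\Xi\,\phi'\,\mathbf 1\{T_y'>0=T_y\}]. \tag{D6}$$

On the left, $0<T_y\le h$ confines the old link of $y$ to a window of length $h$. On the right, the same is true of the new link, whose density is $O(1/g)$. The minimum in $\mathsf m$ depends on neither link. It differs from one by $O(gH)$ in mean, hence by $O(\zeta^{1/2})$ in norm. By Eqs. (A2) and (D3), we may replace it by one and restrict to good pairs, at a cost $O(\epsilon_y)$.

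On the left, $J'\in\mathcal K$ requires $c'(y)\ge0$. By (ii) this condition is also sufficient, except in windows of length $O(\epsilon h)$ for the new link. The left side is therefore

$$\pi_y\,\mathbb E_h[\Xi\,\phi\,\mathbf 1\{T_y>0\}]+O(\epsilon_y),\qquad \pi_y=\tfrac12\Pr(X_y=0)\ge\tfrac14.$$

On the right, (i) lets us replace $u'$ by $u-T_y'$. Replacing $J'\in\mathcal K$ by $c'(y)\ge0$ can then only increase the expression, and the integrand still vanishes unless $T_y'\le2h$.

By (ii), the added pairs have $c'(y)<C\epsilon h$ or $u-T'_y<C\epsilon h$. The first is a window of length $O(\epsilon h)$. In the second, the test function is $O(\epsilon)$ if it vanishes for $z\le0$. For such test functions the increase is $O(\epsilon_y)$.

Let $\nu_y$ be the law of $gX_y/h$ restricted to $(0,\infty)$ and divided by $\Pr(X_y=0)$. Put

$$\mathcal L_y\phi(x,z)=\phi(x,z)+\int\phi(x,z-z')\,\nu_y(dz').$$

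Integrating over the redrawn couplings and dividing Eq. (D6) by $\pi_y$ gives

$$\mathbb E_h[\Xi\,\phi]\le\mathbb E_h[\Xi\,\mathbf 1\{T_y=0\}\,\mathcal L_y\phi]+C\epsilon_y\|\phi\|_{\rm Lip}.$$

Here $\|\phi\|_{\rm Lip}$ is the supremum plus the Lipschitz constant. If $\phi$ vanishes for $z\le0$, the reverse inequality holds with the same error.

The operator $\mathcal L_y$ preserves both classes of test functions. It multiplies the norm by at most

$$1+\nu_y(0,2]\le1+C\min(h/g,v_y).$$

The product of these factors over $\mathcal Y$ is $O(K_\tau^{C})$, with $C$ independent of $\kappa$.

Treat the spins of $\mathcal Y$ in turn, with $\Xi$ requiring that the previous gains vanish. Since $\nu$ is the convolution of the measures $\delta_0+\nu_y$, this yields Eq. (6). By Eq. (D5) the total error is $O(K_\tau^{C+2}\zeta^{1/3})$, which tends to zero if $\kappa<1/(3C+6)$. ∎

## Appendix E: Evaluation of the gap function

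We have

$$q_y\equiv\Pr(X_y>0)=\frac2\pi\arcsin\frac{v_y}\omega\le\frac12,\qquad \mathbb EX_y\lesssim v_y^2.$$

Hence $\sum_yX_y$ converges and $F(t)>0$ for $t>0$. Since $\sum_yq_y=\infty$, almost surely some $X_y$ is positive, so $F$ is continuous. In case (a) the set $\mathcal Y$ exhausts the lattice, which gives $\nu[0,x]/\nu[0,1]\to F(xt)/F(t)$.

Let $p_j$ and $p_\xi$ be the densities of $j_y$ and $\xi_y$. The density of $X_y$ at $t>0$ is

$$2\int_{t/2}^\infty p_j(j)\,p_\xi(j-t)\,dj=\frac{\sqrt{2/\pi}}\omega\Pr(2j_y>t)+O(v_y^2).$$

The number of sites with $v_y>v$ is $4\pi/(3v)+O(v^{-2/3}+1)$. For $t\le1$ the sum of these densities is therefore

$$\frac{\sqrt{2/\pi}}\omega\cdot\frac{4\pi}3\cdot\frac{\sqrt{2/\pi}}t+O(t^{-2/3})=\frac\alpha t+O(t^{-2/3}). \tag{E1}$$

Consequently the following constants exist:

$$b_0=\lim_{t\to0}\Big[\sum_y\Pr(X_y>t)+\alpha\ln t\Big],\qquad A_0=e^{-b_0}\prod_y(1-q_y)e^{q_y}. \tag{E2}$$

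Using $\int_0^\infty[1-e^{-z}-\mathbf 1\{z>1\}]\,dz/z=\gamma_E$, Eq. (E1) also gives

$$\sum_y\mathbb E\big(1-e^{-X_y/t}\big)=-\alpha\ln t+b_0+\gamma_E\alpha+o(1).$$

Both $\Pr(X_y>t)$ and $\mathbb E(1-e^{-X_y/t})$ increase to $q_y$ as $t\to0$, and $\sum_yq_y^2<\infty$. Taking logarithms of the products over $y$ and using dominated convergence,

$$F_{\rm pair}(t)\simeq A_0t^\alpha,\qquad \mathbb E\,e^{-\sum_yX_y/t}\simeq e^{-\gamma_E\alpha}A_0t^\alpha. \tag{E3}$$

Karamata's Tauberian theorem [21] converts the second relation into Eq. (7).

In case (b), the omitted sum $(g/h)\sum_{y\notin\mathcal Y}X_y$ has mean $O(1/K_\tau)\to0$. By Eq. (E3), the Laplace transform of $\nu$ at $p$, divided by its value at $p=1$, tends to $p^{-\alpha}$. The continuity theorem for Laplace transforms [21] gives $\nu[0,x]/\nu[0,1]\to x^\alpha$, as required in Sec. II.
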